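# Monadic NP over Two-Dimensional and Other Built-in Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when built-in relations let unary auxiliary predicates do the work of binary ones. Fagin, Stockmeyer and Vardi conjectured in 1993 that graph connectivity is not in monadic NP, whatever relations are built in. This is known for relations of small degree, for one linear order, and for graphs excluding a minor.

First, we prove the conjecture for every monadically dependent class of built-in structures, of any arity. This covers pairs of linear orders that avoid a pattern, nowhere dense classes, and classes of bounded twin-width. Second, if the input may occupy a subset of the built-in structure, this boundary is exact: over every other class, monadic NP defines all of NP. Third, in the same setting, monadic NP defines all its order-invariant properties exactly when the class is not monadically stable.

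The main tool is a collapse theorem. In a monadically dependent class, every large set contains a long sequence on which, under every later colouring, a given first-order sentence sees only a coloured linear order.

## 1 Introduction

**Auxiliary predicates.** Existential second-order logic ESO captures NP [15]. Its fragment EMSO, also called *monadic NP*, may guess unary predicates only. Bednarczyk, Kojelis and Szymański [6] recently compared the two-variable versions of these logics over *two-dimensional structures*, that is, finite sets with two linear orders. They showed that the arity of the guessed predicates does not affect the complexity of finite satisfiability. Their closing question, on finite satisfiability with three or more successor relations, is answered by Jeż, Michaliszyn and Witkowski [18].

We compare the two logics by expressive power, with no bound on the number of variables. The classical test case is graph connectivity. One auxiliary binary predicate defines it, but no number of unary ones does [16].

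**Built-in relations.** A lower bound for monadic NP says more about computation if it survives when the domain carries fixed additional relations. Fagin, Stockmeyer and Vardi [17] showed that connectivity remains undefinable with built-in relations of degree $(\log n)^{o(1)}$, and conjectured the same for *arbitrary* built-in relations. Schwentick [22] proved this for degree $n^{o(1)}$ and for one linear order. Kreidler and Seese proved it for trees [19] and for graphs excluding a minor [20]. Directed reachability is likewise undefinable with certain sparse built-in relations [2, 3].

**Our motivation.** Each of these results needs its own argument. Already in two dimensions there is a wide gap: one order does not help with connectivity, whereas two well-chosen orders define arithmetic in first-order logic [21]. We want to know which feature of the built-in structures is responsible.

The answer comes from two notions of Baldwin and Shelah [5]. Informally, a class is *monadically dependent* if no first-order formula draws all bipartite graphs in colourings of its members. It is *monadically stable* if none draws all linear orders.

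To obtain an exact statement, we let the input occupy a designated subset $V$ of the built-in structure. Our lower bounds hold for every large $V$, and so include the classical case where $V$ is the whole domain. Our positive results choose $V$ to be a proper subset.

**Our results.** Let CONN be connectivity and REACH directed $s$–$t$ reachability. Let EVEN say that every component of a graph is a single vertex or a clique of even size. Table 1 lists some instances of the following results.

1. CONN is not definable in monadic NP over any monadically dependent class (Theorem 5.1). Thus the Fagin–Stockmeyer–Vardi conjecture holds for all such classes.
2. Over a monadically stable class, EVEN and REACH are not definable either (Theorem 6.1).
3. Both boundaries are exact (Theorem 7.1). Over every monadically unstable class, all order-invariant EMSO properties are definable, EVEN among them. Over every monadically independent class, all of NP is definable.
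4. In two dimensions, CONN is definable over a hereditary class if and only if the class contains every two-dimensional structure (Corollary 7.2).

| Built-in structures | Monadically | EVEN | CONN |
|---|---|---|---|
| finitely many successor relations | stable | no | no [17] |
| graphs excluding a minor | stable | no | no [20] |
| nowhere dense graphs | stable [1] | no | no ★ |
| one linear order | dependent, unstable | yes | no [22] |
| two linear orders avoiding a pattern | dependent, unstable | yes | no ★ |
| ordered graphs of bounded twin-width | dependent [9], unstable | yes | no ★ |
| two arbitrary linear orders | independent | yes | yes |

*Table 1. Definability in monadic NP, in the sense of Definition 2.1, over classes with arbitrarily large members. New lower bounds for connectivity are marked ★.*

We do not settle the conjecture in full. It remains open for independent classes in general when $V$ is the whole domain. Schwentick's theorem on degree $n^{o(1)}$ covers some such classes, and is incomparable with ours.

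**Our technique.** The lower bounds rest on a collapse theorem (Theorem 4.1). Baldwin and Benedikt [4] showed that, on an indiscernible sequence in a dependent structure, first-order logic collapses to the order of the sequence. That is not enough here. The sequence must be chosen first, because the input graph is drawn on it. The guessed colouring comes afterwards and may destroy indiscernibility. We show that it can only add a bounded number of colours to the sequence.

Indiscernibles were already used for monadic NP in [20]. Decompositions along them in monadically dependent structures go back to Shelah and are developed in [7, 10, 11], with finite counterparts in [13, 14]. We rely on a characterisation from [10]. Our contribution is the passage from it to boundedly many colours, uniformly over all colourings.

**Organisation.** Section 2 gives the definitions. Section 3 proves a separation lemma, from which Section 4 derives the collapse. Sections 5 and 6 contain the lower bounds, and Section 7 their converses. Section 8 discusses what remains open.

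## 2 Preliminaries

We assume familiarity with Ehrenfeucht–Fraïssé games and ultraproducts [12]. We write $[m]$ for $\{1,\dots,m\}$, and $\equiv_k$ for agreement on first-order sentences of quantifier rank $k$. A *colouring* of a structure is an expansion by finitely many unary predicates. A map $\chi\colon[m]\to[k]$ is read as $k$ such predicates.

**Definability over a class.** Fix disjoint finite relational signatures $\sigma$, for the built-in relations, and $\tau$, for the input. Let $\mathcal C$ be a class of $\sigma$-structures, finite or infinite. For $\mathfrak B\in\mathcal C$ and a $\tau$-structure $\mathfrak G$ on a subset of $B$, let $(\mathfrak B,\mathfrak G)$ be $\mathfrak B$ expanded by the relations of $\mathfrak G$.

**Definition 2.1.** Let $Q$ be a property of finite $\tau$-structures, $\mathfrak B\in\mathcal C$, and $V\subseteq B$ finite. An EMSO sentence $\varphi$ over $\sigma\cup\{V\}\cup\tau$ *defines $Q$ on* $(\mathfrak B,V)$ if, for every $\mathfrak G$ with domain $V$,
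$$(\mathfrak B,V,\mathfrak G)\models\varphi \iff \mathfrak G \text{ has } Q .$$
We call $Q$ *definable over* $\mathcal C$ if a single EMSO sentence defines it, for each $n\ge1$, on some such pair with $|V|=n$.

All quantifiers of $\varphi$ range over the whole of $B$.

**Dependence and stability.** Below, $\psi(x,y)$ ranges over first-order formulæ over $\sigma$ and additional unary predicates. It *shatters* a set $X$ if every subset of $X$ is the *trace* $\{x\in X\mid\psi(x,b)\}$ of some element $b$.

- $\mathcal C$ is *monadically independent* if some $\psi$ shatters arbitrarily large finite sets in colourings of members of $\mathcal C$. Otherwise it is *monadically dependent*.
- $\mathcal C$ is *monadically unstable* if some $\psi$ has arbitrarily long *ladders* in such colourings, that is, elements $a_1,b_1,\dots,a_n,b_n$ with $\psi(a_i,b_j)\Leftrightarrow i\le j$. Otherwise it is *monadically stable*.

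Monadically stable classes are monadically dependent.

**Indiscernibles.** We write $\bar b\equiv_X\bar b'$ if the two tuples have the same type over the set $X$, and omit $X$ if it is empty. A sequence of tuples is *indiscernible over* $X$ if any two increasing subsequences of equal finite length have the same type over $X$.

**Fact 2.2.** Let $T$ be the theory of an infinite ultraproduct of members of $\mathcal C$. If $\mathcal C$ is monadically dependent, then the following hold in all models of $T$.

- **(D)** If two infinite sequences are each indiscernible over the other, and $b$ is a single element, then one of them is indiscernible over $b$.
- **(T)** If an indiscernible sequence without endpoints is indiscernible over each single element of a set $X$, then it is indiscernible over $X$.

If $\mathcal C$ is monadically stable, then also:

- **(S)** Every formula with parameters holds for finitely many, or for all but finitely many, terms of an infinite indiscernible sequence.

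*Proof.* Conditions (D) and (T) are dp-minimality [23, Ch. 4] and endless indiscernible triviality. By Braunfeld and Laskowski [10, Thm. 1.1, as corrected], both hold unless $T$ admits coding on tuples. In that case there is a formula $\alpha$ such that, for every $n$, there are tuples $\bar a_i,\bar b_j$ and elements $c_{ij}$, for $i,j\le n$, with
$$\alpha(\bar a_i,\bar b_j,c_{kl})\iff(i,j)=(k,l).$$
For each $n$ this is a first-order statement, so it holds in some member of $\mathcal C$. If a colour $X$ marks suitable elements $c_{ij}$, then $\exists z\,(X(z)\wedge\alpha(\bar x,\bar y,z))$ draws any desired bipartite graph between the $\bar a_i$ and the $\bar b_j$. So some ultraproduct of coloured members has the independence property.

Simon [24] proved that the independence property, and likewise the order property, is always witnessed by a formula with parameters in two single variables. By Łoś's theorem, such a formula shatters arbitrarily large finite sets in coloured members, and its parameters can be marked by further colours. Hence $\mathcal C$ is monadically independent.

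In the same way, if $T$ is unstable, then $\mathcal C$ is monadically unstable. Finally, (S) is a standard property of stable theories. ∎

## 3 Galaxies: Separating Tuples along a Sequence

In this section $\mathcal C$ is monadically dependent, and $\mathfrak N$ is an ultraproduct over a non-principal ultrafilter on $\mathbb N$. Each factor consists of a member of $\mathcal C$ and a finite sequence of distinct elements of it, given by a unary predicate and a linear order $<$. It may have finitely many further relations and sorts. Thus $\mathfrak N$ is $\aleph_1$-saturated.

Let $\mathfrak B$ be the resulting $\sigma$-structure and $S$ the resulting sequence. We assume that $S$ is indiscernible. Here types and indiscernibility always refer to $\mathfrak B$, so their formulæ mention neither $S$ nor $<$.

**Galaxies and locations.** Two points of $S$ lie in the same *galaxy* if there are finitely many points between them. We assume that two galaxies $\gamma_-<\gamma_+$ of order type $\mathbb Z$ are given. From now on we consider only these two and the galaxies between them, which we call *inner*. All have order type $\mathbb Z$, and by saturation there are infinitely many between any two. A *stretch* is a non-empty convex union of galaxies; it has no endpoints.

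An element $b\in B$ is *located* in a galaxy $\gamma$ if $\gamma$ is not indiscernible over $b$. A *witness* for this consists of a formula $\alpha$ and increasing tuples $\bar u,\bar v$ from $\gamma$ with $\alpha(b,\bar u)\wedge\neg\alpha(b,\bar v)$. A tuple is located in a stretch if each entry is located in one of its galaxies. Let $Z$ be the set of elements located in no inner galaxy.

Our goal is to show that tuples located in different places interact only through their types over one countable set.

**Lemma 3.1 (Separation).** There is a countable $M\subseteq Z$ with the following property. Let $\bar b$ and $\bar b'$ be located in inner galaxies $\gamma$ and $\gamma'$, respectively, with $\bar b\equiv_M\bar b'$. If no entry of $\bar e$ is located in $\gamma$, in $\gamma'$ or between them, then $\bar b\bar e\equiv\bar b'\bar e$.

We need two preparatory lemmas. The first is of a kind familiar from [7, 11].

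**Lemma 3.2.**

(a) Every element is located in at most one galaxy. A point of a galaxy is located in that galaxy.

(b) If no element of $X$ is located in the stretch $K$, then $K$ is indiscernible over $X$.

*Proof.* Distinct galaxies are indiscernible over each other, so the first claim of (a) is (D). The second is witnessed by equality.

For (b), by (T) we may assume $X=\{b\}$. Suppose that $\alpha(b,\cdot)$ distinguishes increasing tuples $\bar u,\bar v$ from $K$. In a finite linear order, any two increasing tuples of equal length are linked, within their convex hull, by moves that shift one entry to an adjacent unoccupied point. By Łoś's theorem we may therefore assume that $\bar u$ and $\bar v$ differ by one such move.

Let $\gamma\subseteq K$ be the galaxy in which this move happens. It is indiscernible over $b$, and over each single point of $S\setminus\gamma$. By (T) it is indiscernible over all of these together. But $\bar u$ and $\bar v$ agree outside $\gamma$, a contradiction. ∎

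**Lemma 3.3 (Sliding).** Let $\bar b$ be located in a stretch $K$, and let $X$ be a countable set with no element located in $K$. For every galaxy $\delta\subseteq K$ there is $\bar b'\equiv_X\bar b$ located in $\delta$.

*Proof.* Choose a witness for each entry of $\bar b$. Let $\bar c$ list the points of these witnesses in increasing order, and let $\bar c'$ be an increasing tuple of the same length from $\delta$. By Lemma 3.2(b), $\bar c\equiv_X\bar c'$. Saturation gives $\bar b'$ with $\bar b\bar c\equiv_X\bar b'\bar c'$. Every entry of $\bar b'$ then has a witness within $\bar c'$. ∎

*Proof of Lemma 3.1.* We first treat a single galaxy, and then slide everything into place.

**One galaxy.** Fix an inner galaxy $\gamma_0$. We claim that there is a countable $M\subseteq Z$ such that, for tuples located in $\gamma_0$,
$$\bar b\equiv_M\bar b'\quad\text{implies}\quad\bar b\equiv_Z\bar b'.\tag{$\dagger$}$$

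Suppose not. By recursion on $\xi<\omega_1$, choose tuples $\bar b_\xi,\bar b'_\xi$ located in $\gamma_0$, a tuple $\bar e_\xi$ from $Z$, and a formula $\alpha_\xi$, such that:

- $\bar b_\xi$ and $\bar b'_\xi$ have the same type over all earlier $\bar e_\zeta$;
- $\alpha_\xi(\cdot,\bar e_\xi)$ distinguishes them.

Fix a witness for every entry of $\bar b_\xi\bar b'_\xi$. As $\gamma_0$ is countable, there are only countably many possibilities for $\alpha_\xi$ and the list of witnesses. Keep an increasing $\omega$-sequence of indices on which both are constant, and call the formula $\alpha$.

By Ramsey's theorem and compactness, there is a sequence $(\bar c_t\bar c'_t\bar f_t)_{t\in\mathbb Z}$ that is indiscernible over $\gamma_0$ and satisfies every formula over $\gamma_0$ true of all increasing subsequences of the kept triples $\bar b_\xi\bar b'_\xi\bar e_\xi$. It has three properties.

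1. $\gamma_0$ is indiscernible over the set of all $\bar f_t$, because it is indiscernible over $Z$ by Lemma 3.2(b).
2. $\gamma_0$ is not indiscernible over any entry of $\bar c_0\bar c'_0$, because the witnesses were constant.
3. $\alpha(\cdot,\bar f_0)$ distinguishes $\bar c_0$ from $\bar c'_0$, while $\alpha(\cdot,\bar f_{-1})$ does not.

By (1), the sequences $\gamma_0$ and $(\bar f_t)$ are indiscernible over each other. By (2) and (D), the sequence $(\bar f_t)$ is indiscernible over each entry of $\bar c_0\bar c'_0$. By (T), it is indiscernible over $\bar c_0\bar c'_0$. This contradicts (3) and proves the claim.

**The general case.** Take $\bar b,\bar b',\bar e$ as in the lemma. Consider the stretch to the left of both $\gamma$ and $\gamma'$. Slide the entries of $\bar e$ located there into $\gamma_-$, over $\bar b\bar b'$ and the other entries of $\bar e$. Lemma 3.2(a) shows that Lemma 3.3 applies. The types of $\bar b\bar e$ and $\bar b'\bar e$ do not change. Do the same on the right, using $\gamma_+$. We may thus assume that $\bar e$ lies in $Z$.

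Now apply Lemma 3.3 to the union of all inner galaxies, with $X=M\cup\bar e$. We obtain $\bar d\bar d'\equiv_X\bar b\bar b'$ located in $\gamma_0$. Then $\bar d\equiv_M\bar d'$, so $\bar d\bar e\equiv\bar d'\bar e$ by $(\dagger)$. Hence $\bar b\bar e\equiv\bar b'\bar e$. ∎

## 4 Ramsey before Colouring: The Collapse Theorem

Fix a finite set $\mathcal P$ of unary predicates and a first-order sentence $\theta$ over $\sigma\cup\mathcal P\cup\tau$. Given distinct elements $a_1,\dots,a_m$ of some $\mathfrak B\in\mathcal C$, we identify $i\in[m]$ with $a_i$.

Call this sequence *$k$-good* if, for every $\mathcal P$-colouring $\mathfrak B^+$ of $\mathfrak B$, there is a map $\chi\colon[m]\to[k]$ such that, for all $\tau$-structures $\mathfrak G,\mathfrak G'$ on $[m]$,
$$([m],<,\chi,\mathfrak G)\equiv_k([m],<,\chi,\mathfrak G')\quad\text{implies}\quad\big((\mathfrak B^+,\mathfrak G)\models\theta\iff(\mathfrak B^+,\mathfrak G')\models\theta\big).$$

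**Theorem 4.1.** Let $\mathcal C$ be monadically dependent. There is a $k$ such that for every $m$ there is an $n$ with the following property. In every member of $\mathcal C$, every set of at least $n$ elements contains a $k$-good sequence of length $m$.

Note that $k$ does not depend on $m$, and the sequence does not depend on the colouring.

*Proof.* We take a limit of counterexamples and play an Ehrenfeucht–Fraïssé game in it.

**The limit.** Suppose that no $k$ works. For each $j\ge1$, pick a length $m_j$ for which $k=j$ fails. Enumerate the $\sigma$-formulæ. By Ramsey's theorem, some $\mathfrak B_j\in\mathcal C$ has a sequence $S_j$ of $m_j+2j$ distinct elements that is indiscernible for the first $j$ formulæ, and whose middle part $I_j$ of length $m_j$ is not $j$-good. Let $\mathfrak B_j^+$ be a colouring showing this.

Once $j$ exceeds the arities in $\tau$, we have $m_j>j$. Otherwise $\chi$ could be injective, and then $\equiv_j$ would force $\mathfrak G=\mathfrak G'$.

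Equip $(\mathfrak B_j^+,S_j,I_j,<)$ with a second sort that lists all $\tau$-structures on $I_j$, with relations recording their tuples. Let $\mathfrak N$ be a non-principal ultraproduct of these structures, with parts $\mathfrak B^+$, $S$ and $I$. It is as in Section 3, with $\gamma_-$ and $\gamma_+$ the galaxies of the endpoints of $I$. All inner galaxies lie in $I$. Take $M$ from Lemma 3.1.

**Two inputs.** The *full type* of a tuple is its type over $M$ in $(\mathfrak B^+,I,<)$. Let $U_1,U_2,\dots$ list the subsets of $I$ that are definable over $M$ in this structure. For $\mathfrak G$ in the second sort, put
$$\mathfrak I(\mathfrak G):=(I,<,U_1,U_2,\dots,\mathfrak G).$$

Fix $r$. After choosing representatives of the parameters, $U_1,\dots,U_r$ induce a map $I_j\to[2^r]$ in every factor. For $j\ge2^r$, the choice of $\mathfrak B_j^+$ yields two inputs that $\theta$ distinguishes, although the corresponding coloured orders are $\equiv_r$-equivalent.

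By Łoś's theorem and saturation, there are therefore $\mathfrak G,\mathfrak G'$ with $\mathfrak I(\mathfrak G)\equiv\mathfrak I(\mathfrak G')$ such that $\theta$ distinguishes $(\mathfrak B^+,\mathfrak G)$ from $(\mathfrak B^+,\mathfrak G')$. We reach a contradiction by showing that Duplicator can play forever on these last two structures.

**Positions.** Duplicator answers elements of $Z$ by themselves. She groups the other pebbles into clusters $\bar b_1,\dots,\bar b_s$, matched with clusters $\bar b'_1,\dots,\bar b'_s$ on the other side. She also keeps *base points* $i_1,\dots,i_s$ and $i'_1,\dots,i'_s$ in $I$, subject to three conditions.

- **(P1)** The $i_l$ lie in distinct inner galaxies $\gamma_l$, and $\bar b_l$ is located in $\gamma_l$.
- **(P2)** For each $l$, the tuples $\bar b_li_l$ and $\bar b'_li'_l$ have the same full type.
- **(P3)** $(\mathfrak I(\mathfrak G),i_1,\dots,i_s)\equiv(\mathfrak I(\mathfrak G'),i'_1,\dots,i'_s)$.

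By (P3), the $i'_l$ also lie in distinct inner galaxies $\gamma'_l$, arranged in the same order. Every point of $\gamma_l$ is definable from $i_l$ in $(I,<)$. So (P2) carries witnesses across, and $\bar b'_l$ is located in $\gamma'_l$. The conditions are thus symmetric, and they hold at the start.

**Moves.** By symmetry, let Spoiler pick $b\notin Z$ in the first structure. If $b$ is located in some $\gamma_l$, then (P2) and saturation give $b'$ such that $\bar b_lbi_l$ and $\bar b'_lb'i'_l$ have the same full type.

Otherwise, choose a point $i$ in the galaxy where $b$ is located. By saturation, some $i'$ extends (P3). The points $i$ and $i'$ belong to the same sets $U_r$, so they have the same full type. Saturation now gives $b'$ such that $bi$ and $b'i'$ have the same full type. This starts a new pair of clusters.

**Colours and input relations.** Colours are preserved by (P2), and so is membership in $I$. The relations of $\tau$ hold only within $I$. By Lemma 3.2(a), a pebbled point of $I$ is of one of two kinds. It may lie at a finite offset from some $i_l$, and then (P2) puts its partner at the same offset from $i'_l$. Or it lies at a finite distance from an endpoint of $I$, and is its own partner. Hence (P3) shows that the relations of $\tau$ are preserved.

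**Built-in relations.** Number the clusters so that $\gamma_1<\dots<\gamma_s$. In the tuple of all pebbled elements, we replace $\bar b_l$ by $\bar b'_l$, one cluster at a time. First treat the indices with $\gamma'_l<\gamma_l$, in increasing order. Then treat the others, in decreasing order.

When $l$ is treated, all clusters of smaller index lie strictly to the left of both $\gamma_l$ and $\gamma'_l$, and all clusters of larger index strictly to the right. The remaining pebbles lie in $Z$, and $\bar b_l\equiv_M\bar b'_l$ by (P2). By Lemma 3.1, no replacement changes the $\sigma$-type of the whole tuple. So equality and the relations of $\sigma$ are preserved, and every position is a partial isomorphism. ∎

## 5 Application: Connectivity

**Theorem 5.1.** Let $\mathcal C$ be monadically dependent and $\varphi$ an EMSO sentence. There is an $n$ such that, for all $\mathfrak B\in\mathcal C$ and all finite $V\subseteq B$ with $|V|\ge n$, if $\varphi$ accepts every connected graph on $V$, then it accepts a disconnected one.

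Taking $V=B$ gives the Fagin–Stockmeyer–Vardi conjecture for $\mathcal C$. As disconnectedness is definable in EMSO, monadic NP is not closed under complement with these built-in relations.

By Theorem 4.1, it remains to handle a coloured linear order without changing its colouring. The next lemma is Schwentick's theorem [22] in this form. We claim no novelty for it, and include a proof because the form matters. It follows his construction, with an argument of Bochert [8] for the group theory.

**Lemma 5.2.** For every $k$ there are an $m$ and a connected graph $G$ on $[m]$ such that, for every $\chi\colon[m]\to[k]$, some disconnected graph $G'$ on $[m]$ satisfies $([m],<,\chi,G)\equiv_k([m],<,\chi,G')$.

*Proof.* We chain many copies of one permutation, and show that too many other permutations can take its place.

**Windows.** Put $R:=2^k$. For $\pi\in\mathrm{Sym}(W)$, the *window* of $\pi$ has vertex set $\{-R,\dots,R+1\}\times[W]$, ordered lexicographically. We call the first coordinate the *column*. The edges join $(0,x)$ to $(1,\pi(x))$, and $(t,x)$ to $(t+1,x)$ for $t\ne0$. Vertices in column $t$ have *depth* $-t$ if $t\le0$, and $t-1$ otherwise.

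For a $k$-colouring $\kappa$ of the vertex set, write $\pi\sim_\kappa\pi'$ if the two ordered windows are $\equiv_k$-equivalent when coloured by $\kappa$ and given a unary predicate for each column. This relation has at most $c$ classes, where $c$ depends only on $k$. Over all $\kappa$ there are thus at most $\Lambda:=c\cdot k^{(2R+2)W}$ classes.

Fix $W$ with $\lceil W/2\rceil!>\Lambda$. The classes with fewer than $W!/\Lambda$ elements cannot cover $\mathrm{Sym}(W)$. So we may fix $\pi$ whose $\sim_\kappa$-class has at least $W!/\Lambda$ elements for every $\kappa$.

**The graph.** Let $L:=W!\cdot2^{W!}$, and let $g$ be a $W$-cycle. We compose permutations from right to left. The graph $G(\pi_1,\dots,\pi_L)$ consists of the windows of $\pi_1,\dots,\pi_L$, placed one after another in the order. The last column of each window is joined to the first column of the next by the identity. The very last column is joined to the very first by $g\pi^{-L}$.

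The components of this graph correspond to the cycles of $g\pi^{-L}\pi_L\cdots\pi_1$. Hence $G:=G(\pi,\dots,\pi)$ is connected. Given $\chi$, let $\kappa_t$ be its restriction to the $t$-th window, and let $A_t$ be the $\sim_{\kappa_t}$-class of $\pi$.

**Replacing one window.** We claim that exchanging $\pi_t\in A_t$ for another member of $A_t$ preserves the whole coloured ordered graph up to $\equiv_k$, whatever the other permutations are.

Give depth $\infty$ to the vertices outside the $t$-th window. Duplicator answers some moves *locally*, by her winning strategy on the two windows, and *copies* the others. With $r$ rounds left, she keeps a number $d$ with $d+2^r\le R$, such that local pebbles have depth at most $d$ and copied pebbles have depth greater than $d+2^r$. Initially $d=0$. She answers a move of depth at most $d+2^{r-1}$ locally, and increases $d$ by $2^{r-1}$. She copies any other move.

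At the end, local pebbles have depth at most $d<R$, and copied ones have depth at least $d+2$. No edge joins the two kinds, and the edges among copied pebbles are unchanged. All answers stay in the same column, so the order between the two kinds is preserved. This proves the claim. It now suffices to find $\pi_t\in A_t$ for which the graph is disconnected.

**A large subgroup.** The set $C_t:=\pi^{-t}A_t\pi^{t-1}$ contains the identity and has at least $W!/\Lambda$ elements. For $\beta_t\in C_t$, the choice $\pi_t:=\pi^t\beta_t\pi^{1-t}$ lies in $A_t$ and gives
$$g\pi^{-L}\pi_L\cdots\pi_1=g\beta_L\cdots\beta_1 .$$
Some set $C$ occurs at least $W!$ times among the $C_t$. The chain $C\subseteq C^2\subseteq\cdots$ reaches the subgroup $H$ generated by $C$ within $W!$ steps. So every $h\in H$ is a product $\beta_L\cdots\beta_1$. Moreover, $|H|>W!/\lceil W/2\rceil!$.

**A 3-cycle.** Let $D$ be a smallest subset of $[W]$ whose pointwise stabiliser in $H$ is trivial. Then $|H|\le W!/(W-|D|)!$, so $|D|>W/2$. By minimality, some $h_1\ne1$ in $H$ fixes the complement of $D$ pointwise. Let $x\in D$ be moved by $h_1$.

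Again by minimality, some $h_2\neq1$ in $H$ fixes $D\setminus\{x\}$ pointwise, and it must move $x$. The supports of $h_1$ and $h_2$ meet exactly in $x$. Their commutator is therefore a 3-cycle.

Name its points $u,v,w$ in their cyclic order along $g$. Either this 3-cycle or its inverse maps $v$ to $u$; call that one $h$. Then $gh$ preserves the proper subset $\{g(u),g^2(u),\dots,v\}$. So the graph corresponding to $h$ is disconnected. ∎

*Proof of Theorem 5.1.* Write $\varphi$ as $\exists\bar P\,\theta_0$, with $\theta_0$ first-order. Let $\mathcal P$ consist of $\bar P$, $V$ and two fresh predicates $A$ and $O$. Obtain $\theta$ from $\theta_0$ by replacing every edge atom $E(x,y)$ with
$$E(x,y)\ \vee\ \big(O(x)\wedge V(y)\wedge\neg A(y)\big)\ \vee\ \big(O(y)\wedge V(x)\wedge\neg A(x)\big).$$
Take $k$ from Theorem 4.1, then $m$ and $G$ from Lemma 5.2, and then $n$ from Theorem 4.1.

Let $|V|\ge n$, and pick a $k$-good sequence $a_1,\dots,a_m$ in $V$. For a graph $F$ on this sequence, let $F^*$ be the graph on $V$ that additionally joins $a_1$ to every vertex outside the sequence. Then $F^*$ is connected if and only if $F$ is.

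Suppose that $\varphi$ accepts $G^*$, and fix sets $\bar P$ showing this. Together with $V$, $A:=\{a_1,\dots,a_m\}$ and $O:=\{a_1\}$, they form a colouring $\mathfrak B^+$ with $(\mathfrak B^+,G)\models\theta$. Goodness gives $\chi$, and Lemma 5.2 gives a disconnected $G'$ with $(\mathfrak B^+,G')\models\theta$. Hence $\varphi$ accepts the disconnected graph $(G')^*$. ∎

## 6 Stable Classes: Dropping the Order

**Theorem 6.1.** Let $\mathcal C$ be monadically stable and $\varphi$ an EMSO sentence. For all sufficiently large $|V|$, the sentence $\varphi$ defines neither EVEN nor REACH on any pair $(\mathfrak B,V)$ with $\mathfrak B\in\mathcal C$.

The reason is that the collapse goes further in this case.

**Lemma 6.2.** If $\mathcal C$ is monadically stable, then Theorem 4.1 holds with $<$ deleted from the definition of $k$-goodness.

*Proof.* We strengthen Lemma 3.1 and adjust the game.

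**Passing other elements.** We claim that in Lemma 3.1 it now suffices that no entry of $\bar e$ is located in $\gamma$ or $\gamma'$. Say $\gamma<\gamma'$. Let $\bar e_1$ collect the entries located strictly between them, and let $X$ consist of $\bar b\bar b'$ and the other entries. It is enough to find a copy of $\bar e_1$ over $X$ that is located to the left of $\gamma$.

By sliding, assume that $\bar e_1$ is located in one galaxy $\delta'$ strictly between $\gamma$ and $\gamma'$. Let $\bar c$ list the points of its witnesses in increasing order. Choose a galaxy $\delta<\gamma$ in which no element of $X$ is located.

Cut $\delta$ and $\delta'$ into consecutive blocks of length $|\bar c|$. Together these blocks form an indiscernible sequence. By Lemma 3.2(b), a formula over $X$ is constant on the blocks of $\delta$, and constant on those of $\delta'$. By (S), the two values agree. So $\bar c\equiv_X\bar c'$ for any block $\bar c'$ of $\delta$, and saturation gives the desired copy as in Lemma 3.3.

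**The limit.** Repeat the proof of Theorem 4.1, giving the middle part $I_j$ length $(m_j+1)j$. As the sequence that is not $j$-good, use the set $A_j$ of its points at positions $j,2j,\dots,m_jj$. In the limit, the points of $A$ lie in distinct inner galaxies.

Include $A$ in full types, and let the $U_r$ list the subsets of $A$ definable over $M$. As before, we obtain inputs $\mathfrak G,\mathfrak G'$ on $A$ that $\theta$ distinguishes, with $\mathfrak I(\mathfrak G)\equiv\mathfrak I(\mathfrak G')$. Now $\mathfrak I(\mathfrak G):=(A,U_1,U_2,\dots,\mathfrak G)$.

**The game.** Base points are taken from $A$. An element not located in the galaxy of a point of $A$ is answered by itself. Conditions (P1)–(P3) and the moves are otherwise unchanged. The only pebbled points of $A$ are base points, so (P2) and (P3) preserve the colours and the input relations.

The galaxies $\gamma'_l$ are still distinct, but their order may differ from that of the $\gamma_l$. Choose distinct inner galaxies $\delta_l$ in which no pebble of either side is located. By sliding, take $\bar c_l\equiv_M\bar b_l$ located in $\delta_l$. Replace each $\bar b_l$ by $\bar c_l$, and afterwards each $\bar c_l$ by $\bar b'_l$. By the claim above, no step changes the $\sigma$-type of the tuple of all pebbles. ∎

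For reachability we use what the game argument of Ajtai and Fagin establishes [2]; see also [3].

**Fact 6.3.** For every $k$ there is a finite digraph $G$, with marked vertices $s,t$ and a path from $s$ to $t$, with the following property. For every $k$-colouring $\chi$ there is an edge $e$ such that $G-e$ has no such path and $(G,\chi)\equiv_k(G-e,\chi)$.

*Proof of Theorem 6.1.* The analogue of Fact 6.3 for EVEN is immediate. Let $G$ consist of $k+1$ cliques, each of size $2k(k+1)$. Under any $k$-colouring, each clique has a colour occurring more than $k$ times, and two cliques share such a colour. Move one vertex of that colour from one of them to the other. Both sizes become odd. In each clique, the number of vertices of each colour is unchanged or stays at least $k$. So the two coloured graphs are $\equiv_k$-equivalent.

Now argue as for Theorem 5.1. Use Lemma 6.2 for the first-order part of $\varphi$, and leave the vertices outside the good sequence isolated. ∎

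## 7 Coding: The Matching Upper Bounds

The converses are simple. A sentence guesses the colours that produce a useful configuration, and checks its guess in first-order logic.

**Theorem 7.1.** If $\mathcal C$ is monadically unstable, then every order-invariant EMSO property, including EVEN, is definable over $\mathcal C$. If $\mathcal C$ is monadically independent, then every property in NP is definable over $\mathcal C$.

*Proof.* In both constructions, the first-order quantifiers of the given sentence are relativised to $V$.

**Ladders.** Given a $\psi$-ladder of length $n$, let $V:=\{a_1,\dots,a_n\}$, and mark the $b_j$ by a colour $Y$. The formula
$$\forall y\,\big(Y(y)\wedge\psi(x',y)\to\psi(x,y)\big)$$
defines a linear order $x\le x'$ on $V$. Our sentence guesses the colours, checks that this formula is a linear order on $V$, and evaluates the given sentence with it. By invariance, every successful guess gives the right answer.

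With an order, EVEN is in EMSO. Check that all components are cliques. Then guess a set that, in each non-trivial clique, contains the least vertex, alternates along the order, and omits the greatest vertex.

**Shattered sets.** By Fagin's theorem [15], the property has an ESO definition. We may assume that all its quantified relations have the same arity $\ell$. Let $\psi$ shatter a set of size $(\ell+1)n$. Split this set into $V$ and copies $V_1,\dots,V_\ell$, writing $v^j$ for the copy of $v\in V$ in $V_j$.

Let $D$ contain one element with trace $\{v,v^1,\dots,v^\ell\}$ for each $v\in V$. Let $C$ contain one element with trace $\{u_1^1,\dots,u_\ell^\ell\}$ for each $\bar u\in V^\ell$. The formulæ
$$p_j(c,v):=\exists w\,\exists d\,\big(V_j(w)\wedge D(d)\wedge\psi(w,c)\wedge\psi(w,d)\wedge\psi(v,d)\big)$$
then define functions $C\to V$ that together form a bijection $C\to V^\ell$.

Our sentence guesses the colours and checks that the $p_j$ form such a bijection. It then guesses each $\ell$-ary relation as a subset of $C$. Again, every successful guess of the colours gives the right answer. ∎

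Thus CONN is definable over $\mathcal C$ exactly when $\mathcal C$ is monadically independent, and EVEN exactly when $\mathcal C$ is monadically unstable. In the plane the first criterion becomes concrete.

**Corollary 7.2.** Let $\mathcal C$ be a class of two-dimensional structures closed under isomorphisms and substructures. If $\mathcal C$ contains all such structures, then all of NP is definable over it. Otherwise CONN is not, even if both successor relations are built in as well.

*Proof.* The successors are first-order definable from the orders. A class omitting some structure is a pattern-avoiding class of permutations. Such classes have bounded twin-width, and so do their first-order transductions [9]. They are therefore monadically dependent, and Theorem 5.1 applies.

For the class of all structures, take points $p_i$ for $i\in[n]$, points $q_X$ for $X\subseteq[n]$, and points $r_{i,X}$ for $i\in X$. Colour them $P$, $Q$ and $R$, respectively. Choose the first order so that $p_i$ is the last $P$-point before $r_{i,X}$, and the second so that $q_X$ is the last $Q$-point before it. The formula saying that some $R$-point is related in this way to $x$ and $y$ shatters $\{p_1,\dots,p_n\}$. So Theorem 7.1 applies. ∎

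## 8 Conclusions

Classes of built-in structures fall into three kinds. Over monadically stable classes, monadic NP cannot define EVEN. Over dependent but unstable classes, it gains the power of a linear order, yet cannot define CONN. Over all other classes, given spare elements, unary predicates can replace auxiliary predicates of every arity.

Two questions remain. The first is whether REACH is undefinable over all monadically dependent classes. By Theorem 4.1, a version of Fact 6.3 with a linear order would suffice.

The second is the Fagin–Stockmeyer–Vardi conjecture for independent classes, with no spare elements. Theorem 7.1 shows that any proof must use their absence. A proof in full generality would also give a circuit lower bound. Indeed, guess breadth-first levels modulo three, and let each vertex point to its first neighbour on the previous level. This reduces connectivity to asking whether a map $[n]\to[n]$, written with $N\approx n\log n$ bits, leads every point to a given root. The conjecture thus implies that this problem has no polynomial-size constant-depth circuits with $O(N/\log N)$ nondeterministic bits. We are not aware of a lower bound of this strength for any problem in P.
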